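# Expected Capacity of Composite Channels with Output-Dependent Decoding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expected capacity $C^e$ of a composite discrete memoryless channel whose state is known at the receiver. Effros, Goldsmith and Liang proved that $C^e$ equals the best expected rate $C^{\rm BC}$ of a broadcast code, provided that the state alone determines which bits are decoded. We remove this hypothesis and measure what it costs. The relevant parameter is the probability $\kappa_s$ that an output symbol in state $s$ rules out some input symbol. For every degraded composite channel with input alphabet $\mathcal X$,
$$0\le C^e-C^{\rm BC}\le \mathbb E[\kappa_S]\log|\mathcal X|,$$
and the constant is best possible. This follows from a single-letter converse that holds for every pattern of zero transition probabilities. We characterize the channels that, as the weaker of two degraded states, always make broadcast codes optimal. With no ordering of the states, we determine $C^e$ up to a factor depending only on $|\mathcal X|$. The factor is below $2.39$ for binary-input symmetric channels.

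**Index Terms.** Composite channel, expected capacity, outage capacity, broadcast strategy, partial decoding, erasure channel.

## I. Introduction

The Shannon capacity of a channel counts only messages that are delivered in full. For a *composite channel*, whose state $S$ is drawn once and revealed only to the receiver, this makes the worst state decisive. Cover [2] proposed letting the receiver decode more in better states by means of a broadcast code. The approach was developed for fading channels in [3] and is surveyed in [5].

Effros, Goldsmith and Liang [1] study the *expected capacity* $C^e$, the largest average number of message bits per channel use that can be decoded reliably. Their main theorem [1, Theorem 1] assumes that the set of decoded bits is a function of the state. It then identifies the expected capacity with a weighted sum rate $C^{\rm BC}$ of the associated broadcast channel. They show that the assumption matters: on an erasure channel it is better to send uncoded bits and let the output determine which ones are decoded. Without the assumption they give bounds that, for memoryless components, read
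$$C^o\le C^e\le \max_{P_X} I(X;Y|S). \tag{1}$$
Here $C^o=\sup_q(1-q)C_q$ is the best outage capacity. Either bound can be off by an arbitrarily large factor (Section VI-A).

Verdú and Shamai [4] count consecutively recovered bits, which leads to broadcast channels with degraded message sets. When the receiver may choose the positions, the problem is related to source broadcasting under erasure distortion [9]. Converses for source broadcasting appear in [6]–[8]. They involve the channel through mutual informations, which are continuous in its transition probabilities. The expected capacity is not continuous, and the bounds below depend explicitly on which transition probabilities vanish.

Section II gives the definitions and two lemmas. Section III extends the theorem of [1] to unrestricted decoders on all degraded channels. Section IV gives criteria for broadcast codes to be optimal. Section V treats arbitrary collections of states. Examples follow in Section VI and conclusions in Section VII. The longer proofs are in the appendices.

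## II. Background

Each component $W_s$ is a memoryless channel with finite alphabets $\mathcal X$ and $\mathcal Y$, where $|\mathcal X|\ge2$. Dependence on $s$ is measurable. Logarithms are binary and $h$ is the binary entropy function.

**Definition 1 (Expected Capacity [1]).** An encoder maps $K=nR_t$ independent uniform bits $B=(B_i)$ to $X^n$. In state $s$ the decoder selects $nR_s$ indices, which may depend on $Y^n$, and estimates the corresponding bits. An error occurs if any estimate is wrong. The *expected capacity* $C^e$ is the supremum of $\mathbb ER_S$ over all $R_t$ and all code sequences whose error probability, averaged over $S$, tends to zero.

The channel is *degraded* if $S$ is real and $W_s$ is a stochastically degraded version of $W_{s'}$ whenever $s<s'$. For states $1,\dots,m$ put $p_s=\Pr\{S=s\}>0$ and $\pi_s=\Pr\{S\ge s\}$. By the capacity theorem for degraded broadcast channels [13, Ch. 5], the formula of [1] becomes
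$$C^{\rm BC}=\max_{U_1-\cdots-U_m-X}\ \sum_{s=1}^m\pi_s\,I(U_s;Y_s|U_{s-1}), \tag{2}$$
with $U_0$ constant. For a general real $S$, we take the supremum of (2) over finite sets of states, still with weights $\Pr\{S\ge s\}$.

**Definition 2 (Exclusion Probability).** The *compatible set* of an output $y$ of $W$ is $z(y)=\{x:W(y|x)>0\}$. The output is *common* if $z(y)=\mathcal X$. The *exclusion probability* of $W$ is
$$\kappa(W)=\max_x\Pr\{Y\text{ is not common}\mid X=x\}.$$
The channel is *rectangular* if the output supports of any two inputs are equal or disjoint.

We write $\kappa_s=\kappa(W_s)$ and $Z=z(Y)$. For a rectangular channel, $Z$ is a function of $X$. For an erasure channel, $Z$ is equivalent to $Y$ and $\kappa$ is the probability of no erasure.

Call a pair $\ell=(i,b)$ a *literal*, and call it true if $B_i=b$. A decoder outputs a set $A$ of literals. Let $G(A)$ and $F(A)$ count its true and false members. Codes as in Definition 1 satisfy
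$$K=O(n),\qquad \mathbb EF(A)=o(n), \tag{3}$$
and have expected rate $\lim \mathbb EG(A)/n$. Our converses use only (3) and allow randomized decoders.

**Lemma 1.** *Random sets of literals satisfying (3) obey $\mathbb EG(A)\le I(A;B)+o(n)$.*

**Lemma 2.** *Consider codes satisfying (3) on a fixed memoryless channel. There are functions $V=V_n(X^n,Z^n)$ such that*
$$H(V|Y^n)=o(n),\qquad \mathbb EG(A)\le I(V;X^n)+o(n).$$

Thus the decoded information is accounted for by a variable that the receiver essentially knows and that depends on the noise only through the compatible sets. The proofs are in Appendix A. They borrow the smoothing of decoding regions from Liu, van Handel and Verdú [10] and the entropy proof of Chang's inequality from [12]. The underlying threshold effect is related to that of Tillich and Zémor [11].

## III. Expected Capacity of Degraded Channels

Our main result replaces the hypothesis of [1, Theorem 1] by an explicit correction term.

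**Theorem 1.** *Every degraded composite channel, with any state distribution, satisfies*
$$C^{\rm BC}\le C^e\le C^{\rm BC}+\mathbb E[\kappa_S]\log|\mathcal X|. \tag{4}$$
*Whenever $|\mathcal X|$ is a power of two, the last term cannot be multiplied by any constant smaller than one.*

We derive (4) from a single-letter converse. For states $1,\dots,m$, couple the outputs so that $X-Y_m-\cdots-Y_1$ is a Markov chain. Let $Z_s$ be the compatible set of $Y_s$ under $W_s$. Call finite random variables $U_1,\dots,U_m$ *admissible* if, with $U_0$ constant, for each $s$:

- $U_s$ determines $U_{s-1}$ and $Z_s$;
- $U_s-(X,Z_1,\dots,Z_s)-(Y_1,\dots,Y_m)$ is a Markov chain.

Unlike the auxiliary variables in (2), these may depend on part of the channel noise.

**Theorem 2.** *For a degraded composite channel with finitely many states,*
$$C^e\le \overline C:=\sup\sum_{s=1}^m\pi_s\big[I(X;Y_s|U_{s-1})-I(X;Y_s|U_s)\big], \tag{5}$$
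*where the supremum is over input distributions and admissible variables. Moreover, $\overline C$ never exceeds the upper bound in (1).*

Theorem 2 is proved in Appendix B and the bound (4) in Appendix C. Sharpness is shown in Section VI-A.

The bound (5) is exact for binary erasure channels, since uncoded transmission attains the upper bound in (1). It is also exact at the other extreme:
$$C^e=C^{\rm BC}\quad\text{if }W_1,\dots,W_{m-1}\text{ are rectangular.} \tag{6}$$
Indeed, for $s<m$ the chain $U_s-X-(Y_1,\dots,Y_m)$ is then Markov, so the $s$th bracket in (5) equals $I(U_s;Y_s|U_{s-1})$. The last bracket is at most $I(X;Y_m|U_{m-1})$. Section VI-B gives a family between these extremes for which (5) is again exact.

## IV. Optimality of Broadcast Codes

We next show that the gain observed in [1] for erasure channels is a general phenomenon. With two degraded states,
$$C^{\rm BC}=\max_{P_{UX}}\ I(U;Y_1)+p_2I(X;Y_2|U). \tag{7}$$

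**Theorem 3.** *Suppose that for some maximizer of (7) and some $u$ with $P_U(u)>0$, the support of $P_{X|U=u}$ contains two inputs with different output supports under $W_1$. Then $C^e>C^{\rm BC}$.*

The proof, in Appendix D, labels the second layer so that the weak receiver occasionally learns one of its bits with certainty. The cost to the strong receiver can be made negligible relative to this gain.

**Corollary 1.**

*(a) Consider two degraded binary-input states for which $C^{\rm BC}$ exceeds the capacity of $W_1$. Then $C^e=C^{\rm BC}$ if and only if $\kappa_1=0$.*

*(b) Let $W_1$ have any finite alphabets. Then $C^e=C^{\rm BC}$ for every two-state degraded composite channel with weaker component $W_1$ if and only if $W_1$ is rectangular.*

*Proof.* Both sufficiency statements follow from (6).

In (a), a maximizer must have $I(X;Y_2|U)>0$, so some $P_{X|U=u}$ uses both inputs. If $\kappa_1>0$, their supports differ and Theorem 3 applies.

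In (b), suppose $W_1$ is not rectangular and take $W_2$ noiseless. Let $\Lambda$ be the support of $W_1(\cdot|X)$, a function of $X$. If a maximizer fails the condition of Theorem 3, then $U$ determines $\Lambda$, and
$$C^{\rm BC}\le I(\Lambda;Y_1)+I(U;X|\Lambda)+H(X|U)=H(X)-H(\Lambda|Y_1).$$
For uniform $X$ we have $H(\Lambda|Y_1)>0$. By compactness, the right side is at most a constant smaller than $\log|\mathcal X|$. This contradicts $C^{\rm BC}\ge p_2\log|\mathcal X|$ when $p_2$ is close to one. ∎

## V. Expected Capacity without an Ordering of the States

For unordered states, (4) can fail even if every $\kappa_s$ is zero (Section VI-C). Nevertheless, the better of an outage code and uncoded transmission is always optimal up to a constant factor.

**Theorem 4.** *Every composite discrete memoryless channel, with any state distribution, satisfies*
$$\max\Big\{C^o,\ \frac{\mathbb E\kappa_S}{|\mathcal X|^2}\Big\}\le C^e\le\big(4|\mathcal X|\,C^o+7\,\mathbb E\kappa_S\big)\log|\mathcal X|. \tag{8}$$
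*If every component is binary-input and output-symmetric, then*
$$\max\{C^o,\ \mathbb E\kappa_S\}\le C^e\le (2\ln2)\,C^o+\mathbb E\kappa_S. \tag{9}$$

The constants do not depend on the number of states or on the output alphabet. The proof, in Appendix E, compares all states with one family of erasure channels.

## VI. Examples

### A. Erasure Channels

Let $|\mathcal X|$ be a power of two. In state $s\in\{1,\dots,m\}$, deliver the input with probability $\kappa_s=2^{s-m}$ and erase it otherwise. Take $\pi_s=2^{1-s}$. Since $I(U_s;Y_s|U_{s-1})=\kappa_sI(U_s;X|U_{s-1})$, formula (2) gives $C^{\rm BC}=2^{1-m}\log|\mathcal X|$. Uncoded transmission attains
$$C^e=\mathbb E[\kappa_S]\log|\mathcal X|=(m+1)2^{-m}\log|\mathcal X|.$$
The gap is a fraction $(m-1)/(m+1)$ of the last term in (4). This proves the sharpness claim of Theorem 1.

Now, before erasing, replace the input by a uniform symbol with probability $\delta>0$. Every output that can occur becomes common, so Theorem 1 gives $C^e\le2^{1-m}\log|\mathcal X|$ for every $\delta>0$. Hence $C^e$ is discontinuous at $\delta=0$. The lower bound in (1) is off by a factor of at least $(m+1)/2$ at $\delta=0$. The upper bound is off by at least that factor in the limit $\delta\downarrow0$.

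### B. Parallel Erasure and Symmetric Channels

Let $X=(X',X'')$. In state $s$, send $X'$ through a binary erasure channel with erasure probability $\alpha_s$. Independently, send $X''$ through a binary symmetric channel (BSC) with crossover probability in $(0,1/2]$ and output $Y''_s$. Let both channels improve with $s\in\{1,\dots,m\}$. Then
$$C^e=\overline C=\mathbb E[1-\alpha_S]+C^{\rm BC}_{\rm BSC},$$
where the last term is (2) for the BSC family alone.

Separate coding achieves this value. For the converse, couple the two families independently and note that $Z_s$ is equivalent to the erasure output. The $s$th bracket of (5) equals
$$I(X;Z_s|U_{s-1})+H(Y_s''|U_{s-1},Z_s)-H(Y_s''|U_s).$$
This is at most $I(X;Z_s|Z_1,\dots,Z_{s-1})+I(U_s;Y''_s|U_{s-1})$. With weights $\pi_s$, the first terms sum to at most $\mathbb E[1-\alpha_S]$. The second terms sum to at most $C^{\rm BC}_{\rm BSC}$, because $U_m-X''-Y_s''$ is Markov.

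### C. Three Unordered States

Let $X=(a,b,c)\in\{0,1\}^3$ and define
$$\phi_1(X)=\begin{cases}(a,b),&a=0,\\(a,c),&a=1,\end{cases}\qquad\phi_2(X)=(b,c),\qquad\phi_3(X)=X.$$
The three states are equiprobable. In state $s$, the input is replaced by a uniform triple with probability $\delta$, and then $\phi_s$ is applied. All transition probabilities are positive. We claim that
$$\lim_{\delta\to0}C^e=\tfrac73,\qquad C^{\rm BC}\le\tfrac73-\tfrac1{96}. \tag{10}$$

For the first statement, send uncoded triples. Then, for each $s$, send a Slepian–Wolf index of $\phi_s(X^n)$ using a code for $W_s$. Any index rate above $h(\delta)+3\delta$ suffices, so the overhead vanishes with $\delta$. The rates tend to $(2,2,3)$, the most that the output alphabets allow.

The second statement is a common-information obstruction in the sense of Gács and Körner [17]. Join two inputs when they have the same value of $\phi_1$ or of $\phi_2$. The resulting graph is the cycle
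$$000,\ 100,\ 110,\ 010,\ 011,\ 111,\ 101,\ 001.$$
Let $X\sim P$ and $d=\max P-\min P$. Pinsker's inequality and Cauchy–Schwarz give
$$2-\sum_{s=1}^2H(X|\phi_s(X))\ge\frac{\log e}2\sum_{\text{edges}}\frac{(P(x)-P(x'))^2}{P(x)+P(x')}\ge d^2\log e,$$
since the denominators sum to $2$ and the absolute differences sum to at least $2d$. Also,
$$3-H(X)\le8\log e\sum_x\big(P(x)-\tfrac18\big)^2\le16d^2\log e.$$
Apply these bounds to the law of $X_j$ given $(M_0,X^{j-1})$, for any finite variable $M_0$, and sum over $j$:
$$3n-H(X^n|M_0)\le16\Big[2n-\sum_{s=1}^2H(X^n|\phi_s(X^n),M_0)\Big]. \tag{11}$$

Take a code with state-determined index sets, and let $M_0$ be the bits decoded in both states 1 and 2. By Fano's inequality, those two states together decode at most $3n+o(n)$ distinct bits. The left side of (11) is therefore at least
$$I(M_0;X^n)\ge n(R_1+R_2-3)-o(n).$$
Fano's inequality also gives $H(M_0|\phi_s(X^n))=o(n)$ for $s=1,2$, and $H(X^n)\ge nR_3-o(n)$. So each entropy on the right of (11) is at least $n(R_3-2)-o(n)$. Hence
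$$(2-R_1)+(2-R_2)+32(3-R_3)\ge1.$$
All three deficits are nonnegative, so their sum is at least $1/32$. This proves (10).

## VII. Conclusions

On degraded channels, letting the output select the decoded bits gains at most $\mathbb E[\kappa_S]\log|\mathcal X|$, and the constant is sharp. A channel rules out any gain against every better second state exactly when it is rectangular. For arbitrary states, outage capacity and exclusion probability determine $C^e$ up to a constant factor. We have not found the exact value of $C^e$ for every channel, and we do not claim that (5) is always attained.

## Appendix A. Proofs of Lemmas 1 and 2

*Lemma 1.* Fix $0<q<1/2$ and put $w=(2-2q)^{G(A)}(2q)^{F(A)}$. For a fixed set $A$ and uniform $B$, we have $\mathbb Ew\le1$: an index appearing once contributes a factor $1$, and an index appearing twice contributes $4q(1-q)$. The variational formula for relative entropy gives
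$$I(A;B)\ge\mathbb EG(A)\log(2-2q)-\mathbb EF(A)\log\tfrac1{2q}.$$
Use (3) and $G(A)\le K$, and let $q\to0$ slowly. ∎

*Lemma 2.* Fix $0<\gamma<1/4$.

**A slightly better channel.** Group the outputs into classes according to $z(y)$. Choose $0<\delta<1/2$ smaller than every positive entry of $W$, with $h(\delta)+\delta\log|\mathcal Y|\le\gamma$. Let $\Gamma$ be the channel that, with probability $\delta$, replaces a symbol by a uniform symbol of its class. For $y$ in class $O$, set
$$W^+(y|x)=\frac{W(y|x)-\delta W(O|x)/|O|}{1-\delta}.$$
This is a channel, since $W(\cdot|x)$ is either positive throughout $O$ or zero throughout $O$. Moreover, $W^+$ followed by $\Gamma$ is $W$.

We may therefore assume a Markov chain $B-X^n-Y^+-Y^n-A$, where $Y^+$ is the output sequence of $W^+$. Both output sequences have class sequence $Z^n$, and $H(Y^+|Y^n)\le\gamma n$.

**Concentration.** For each literal $\ell$ and a constant $M$ to be chosen, define
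$$g_\ell(y)=\Pr\{\ell\in A\mid Y^+=y\},\qquad a_\ell(y)=\Big(1+\frac{\log g_\ell(y)}M\Big)_+ .$$
Then
$$g_\ell-2^{-M}\le a_\ell\le2^Mg_\ell. \tag{12}$$
The first inequality follows from concavity of the logarithm on $[2^{-M},1]$. The second holds because $a_\ell\le1$ and $a_\ell$ vanishes when $g_\ell\le2^{-M}$.

Fix $y$ with $a_\ell(y)>0$. Let $\nu=\prod_j\Gamma(\cdot|y_j)$, and let $\nu^*$ be the law of $Y^n$ given $Y^+=y$ and $\ell\in A$. The density of $\nu^*$ with respect to the product measure $\nu$ is at most $1/g_\ell(y)$. Hence the marginals satisfy
$$\sum_jD(\nu_j^*\|\nu_j)\le D(\nu^*\|\nu)\le M.$$

Let $y'$ be obtained by changing $y_j$ within its class, and put $\beta=\delta/|\mathcal Y|$. On that class, the ratio $r=\Gamma(\cdot|y'_j)/\Gamma(\cdot|y_j)$ lies in $[\beta,1/\beta]$. Its mean under $\nu_j$ is $1$, and its mean under $\nu_j^*$ is $\rho=g_\ell(y')/g_\ell(y)$. Thus $\rho\ge\beta$ and $1-\rho\le\|\nu_j^*-\nu_j\|_{\rm TV}/\beta$.

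Using $\ln(1/\rho)\le(1-\rho)/\rho$ and Pinsker's inequality, we get $(\log(1/\rho))_+^2\le\beta^{-4}D(\nu_j^*\|\nu_j)$. Therefore
$$\sum_j\max_{y'}\big(a_\ell(y)-a_\ell(y')\big)_+^2\le\frac1{\beta^4M}.$$
This also holds trivially when $a_\ell(y)=0$.

The Efron–Stein inequality [14] states that a function $f$ of independent variables satisfies $\operatorname{Var}f\le\sum_j\mathbb E(f-f^{(j)})_+^2$, where $f^{(j)}$ uses an independent copy of variable $j$. Given $(X^n,Z^n)$, the coordinates of $Y^+$ are independent and lie in fixed classes. With $\bar a_\ell=\mathbb E[a_\ell(Y^+)|X^n,Z^n]$, we conclude that
$$\mathbb E|a_\ell(Y^+)-\bar a_\ell|\le\beta^{-2}M^{-1/2}.$$
Choose $M$ so that this is at most $\gamma^2$ and $2^{-M}\le\gamma$.

**Rounding.** Define
$$V=\{\ell:\bar a_\ell>\theta\},\qquad\hat V=\{\ell:a_\ell(Y^+)>\theta\}.$$
There are $2K$ literals. Averaging over $\theta\in[\gamma,2\gamma]$ shows that some such $\theta$ has $\mathbb E|V\triangle\hat V|\le2K\gamma$. Fano's inequality for each literal and concavity of $h$ yield
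$$H(V|Y^n)\le H(V|Y^+)+H(Y^+|Y^n)\le2Kh(\gamma)+\gamma n.$$

The message $B$ is independent of $Y^+$ given $(X^n,Z^n)$. Also $\bar a_\ell-2\gamma\le1\{\ell\in V\}\le\bar a_\ell/\gamma$. Together with (12), these facts give
$$\mathbb EG(V)\ge\mathbb EG(A)-3\gamma K,\qquad\mathbb EF(V)\le2^M\gamma^{-1}\mathbb EF(A)=o(n).$$
By Lemma 1 and the Markov chain $B-X^n-V$,
$$\mathbb EG(A)\le I(V;X^n)+3\gamma K+o(n).$$
Let $\gamma\to0$ sufficiently slowly with $n$. ∎

## Appendix B. Proof of Theorem 2

Apply Lemma 2 in each state to obtain $V_s$. Put $T_s=(V_r,Z_r^n)_{r\le s}$, with $T_0$ constant. The expected number of true literals in state $s$ is at most $I(T_s;X^n)+o(n)$. Expanding $I(T_s,Y_s^n;X^n|T_{s-1})$ in two orders gives
$$I(T_s;X^n|T_{s-1})\le I(X^n;Y_s^n|T_{s-1})-I(X^n;Y_s^n|T_s)+H(V_s|Y_s^n).$$
An achievable expected rate $R$ therefore satisfies
$$nR\le\sum_s\pi_s\big[I(X^n;Y_s^n|T_{s-1})-I(X^n;Y_s^n|T_s)\big]+o(n). \tag{13}$$

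Write $Z_{\le s}=(Z_1,\dots,Z_s)$, and define $Z_{<s}$ and $Y_{<s}$ similarly. Set
$$U_{s,j}=(T_s,Y_1^{j-1},\dots,Y_s^{j-1}).$$
The channel is memoryless and $T_s$ is a function of $(X^n,Z_{\le s}^n)$. Hence these variables are admissible at position $j$, and for $r\in\{s-1,s\}$,
$$H(Y_s^n|X^n,T_r)=\sum_jH(Y_{s,j}|X_j,Z_{\le r,j})=\sum_jH(Y_{s,j}|X_j,U_{r,j}). \tag{14}$$
Since conditioning reduces entropy,
$$H(Y_s^n|T_s)\ge\sum_jH(Y_{s,j}|U_{s,j}). \tag{15}$$

By degradedness, the law of $Y_{<s}^{j-1}$ given $(X^n,Y_s^n,Z_{<s}^n)$ depends only on $(Y_s^{j-1},Z_{<s}^{j-1})$. So $Y_{<s}^{j-1}$ is independent of $Y_{s,j}$ given $(T_{s-1},Y_s^{j-1})$, and
$$H(Y_s^n|T_{s-1})=\sum_jH(Y_{s,j}|U_{s-1,j},Y_s^{j-1})\le\sum_jH(Y_{s,j}|U_{s-1,j}). \tag{16}$$

Insert (14)–(16) into (13). Take an independent uniform position $Q$, and set $X=X_Q$, $Y_s=Y_{s,Q}$ and $U_s=(Q,U_{s,Q})$ for $s\ge1$. Since $I(X;Y_1|Q)\le I(X;Y_1)$, we obtain (5).

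For the last assertion, admissibility and degradedness imply the Markov chain $U_r-(X,Y_r)-Y_{r+1}$. Thus
$$I(X;Y_{r+1}|U_r)-I(X;Y_r|U_r)\le I(X;Y_{r+1}|Y_r,U_r)\le I(X;Y_{r+1}|Y_r).$$
The first $s$ brackets in (5) consequently sum to at most $I(X;Y_s)$. Average with weights $p_s$. ∎

## Appendix C. Proof of Theorem 1

Superposition coding gives the lower bound. We prove the upper bound first for finitely many states.

**Enhancing the channel.** If $Y_{s+1}$ is common, so is every $Y_s$ that can be produced from it. In particular, $\kappa_s$ is nondecreasing. Enhance each state by appending $X$ to every output that is not common. By the preceding observation, the enhanced outputs $\hat Y_s$ still form a degraded chain.

Write the compatible set $Z_s$ of $\hat Y_s$ as $*$ when $Y_s$ is common. Otherwise $Z_s$ reveals $X$. The event $Z_s=*$ implies $Z_1=\cdots=Z_s=*$.

Apply Theorem 2 to the enhanced channel. Given $Z_s=*$, the chain $U_s-X-Y_s$ is Markov. Given any other value of $Z_s$, the input is known. Hence the $s$th bracket of (5) equals
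$$I(X;Z_s|U_{s-1})+\Pr\{Z_s=*\}\,I(U_s;Y_s|U_{s-1},Z_s=*). \tag{17}$$

**The first term.** By admissibility it is at most $I(X;Z_s|Z_{<s})$. Moreover,
$$\sum_s\pi_sI(X;Z_s|Z_{<s})=\sum_sp_sI(X;Z_{\le s})=\sum_sp_sI(X;Z_s)\le\mathbb E[\kappa_S]\log|\mathcal X|.$$
The last step holds because $Z_s$ can be produced from an erasure channel that delivers $X$ with probability $\kappa_s$.

**The second term.** Consider the kernels
$$P(U'_s=u|X=x)=P(U_s=u|X=x,Z_s=*).$$
They are consistent in $s$. Indeed, admissibility gives $U_{s-1}$ the same law given $(X,Z_s=*)$ as given $(X,Z_{s-1}=*)$. We can therefore generate a chain $U'_1-\cdots-U'_m-X$, with each $U'_s$ determining $U'_{s-1}$, independently of the channel noise. If $\Pr\{Z_s=*\}=0$, take $U'_s=U'_{s-1}$.

Given $Z_s=*$, the triples $(U'_s,X,Y_s)$ and $(U_s,X,Y_s)$ have the same law. That event is determined by the original output $Y_s$. So the second term in (17) is at most $I(U'_s;Y_s|U'_{s-1})$. By (2), these terms have weighted sum at most $C^{\rm BC}$ of the original channel. This proves (4) for finitely many states.

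**General state distributions.** Write $S=q(\Theta)$, where $\Theta$ is uniform on $(0,1)$ and $q$ is nondecreasing. Fix $k\ge2$ and put $s_j=q(j/k)$ for $1\le j<k$. A receiver in state $s_j$ can draw $\Theta$ uniformly from $((j-1)/k,j/k]$, degrade its output to state $q(\Theta)$, and run that state's decoder. The omitted top interval contributes at most $R_t/k$ to the expected rate.

The finite case, applied to $k-1$ equiprobable states, gives
$$R-\frac{R_t}k\le\max\sum_{j<k}\frac{k-j}kI(U_j;Y_{s_j}|U_{j-1})+\frac{\log|\mathcal X|}k\sum_{j<k}\kappa_{s_j}.$$
Here $(k-j)/k\le\Pr\{S\ge s_j\}$, and monotonicity gives $k^{-1}\sum_{j<k}\kappa_{s_j}\le\mathbb E\kappa_S$. Let $k\to\infty$. ∎

## Appendix D. Proof of Theorem 3

Let $P=P_{X|U=u}$. By hypothesis, some output $y$ of $W_1$ has a compatible set $z$ with $0<P(z)<1$. In particular,
$$I_2:=I(X;Y_2|U)\ge I(X;Y_1|U)>0.$$
Choose $k$ with $P(z)^k\le1/2$, and put
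$$\omega=\Big(\sum_xP(x)W_1(y|x)\Big)^k>0.$$

The largest atom of $P^L$ tends to zero as $L\to\infty$. By adding atoms one at a time, we can find $L\ge k$ and a set $D\supseteq z^k\times\mathcal X^{L-k}$ such that
$$P^L(D)=\frac{1-\epsilon}2,\qquad 0\le3\epsilon<p_1\omega.$$
Choose $\delta>0$ with $L\delta<P_U(u)$ and $2\delta<I_2$. Put $N=\delta n$ and fix a small $\gamma>0$. We ignore integer rounding.

*Encoding.* Draw first-layer codewords i.i.d. from $P_U$ at rate $(I(U;Y_1)-\gamma)_+$. In each codeword, split the first $LN$ positions carrying $u$ into $N$ blocks of length $L$. There are enough such positions with probability tending to one.

The second-layer message is a pair $(b,w)$. The vector $b\in\{0,1\}^N$ consists of $(1-\epsilon)N$ message bits followed by zeros. The string $w$ has $nr$ message bits, where
$$nr=n(I_2-2\gamma)-N\log\frac2{1-\epsilon}\ge0.$$
For each first-layer codeword $u^n$, let $P_0=\prod_jP_{X|U=u_j}$. Independently for each $(b,w)$, draw a codeword from $P_0$ conditioned on the event that block $i$ lies in $D$ exactly when $b_i=1$, for all $i$.

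Averaged over the blocks and the message, a transmitted block has law $P^L$. The blocks and the remaining positions are independent given $u^n$. Hence the joint type of $(U^n,X^n,Y_s^n)$ converges in probability to the law given by the maximizer. Both receivers can therefore decode the first layer by joint typicality.

*Decoding in state 2.* The receiver seeks the unique second-layer codeword satisfying
$$\sum_j\log\frac{W_2(y_j|x_j)}{P_{Y_2|U}(y_j|u_j)}\ge n(I_2-\gamma).$$
The transmitted codeword passes with probability tending to one. For fixed $(u^n,y^n)$, the passing words have $P_0$-measure at most $2^{-n(I_2-\gamma)}$ by Markov's inequality.

The conditioning events for distinct $b$ are disjoint, and each has $P_0$-measure at least $((1-\epsilon)/2)^N$. The expected number of other passing codewords is thus at most
$$2^{nr}\Big(\frac2{1-\epsilon}\Big)^N2^{-n(I_2-\gamma)}=2^{-n\gamma}.$$
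This receiver obtains $nr+(1-\epsilon)N\ge n(I_2-2\gamma-3\epsilon\delta)$ second-layer bits.

*Decoding in state 1.* The first-layer codeword locates the blocks. If the first $k$ outputs of block $i$ all equal $y$, then that block lies in $D$, so $b_i=1$. For blocks carrying message bits, these events are independent and have probability $\omega/(1-\epsilon)$. With probability tending to one, at least $n(\delta\omega-\gamma)$ of them occur. The receiver outputs that many of the corresponding bits.

Some deterministic codebook has vanishing error probability in both states. Letting $\gamma\to0$ gives
$$C^e\ge C^{\rm BC}+\delta(p_1\omega-3p_2\epsilon)>C^{\rm BC}.\qquad∎$$

## Appendix E. Proof of Theorem 4

**Lower bounds.** The bound $C^e\ge C^o$ is in (1). For the other bound, send uncoded bits using two inputs $x,x'$, and decode a bit whenever the output excludes one of them. The law of large numbers lets the receiver fix the number of decoded bits in each state at negligible cost. In state $s$, the resulting rates summed over all unordered pairs are at least $\kappa_s/2$. Some pair therefore achieves at least $\mathbb E\kappa_S/|\mathcal X|^2$. For binary symmetric components the rate in state $s$ is $\kappa_s$.

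**Comparison with erasures.** For a channel $W$, let $\eta(W)=\sup I(U;Y)/I(U;X)$, taken over Markov chains $U-X-Y$ with $I(U;X)>0$. We use three known facts.

- For any $U-X^n$, the information $I(U;Y^n)$ does not decrease when $W$ is replaced by the erasure channel that delivers each input with probability $\eta(W)$ [15].
- $\eta(W)\le d(W):=\max_{x,x'}\sum_y\big(\sqrt{W(y|x)}-\sqrt{W(y|x')}\big)^2$ [16].
- A BSC with crossover probability $\beta$ has $\eta=(1-2\beta)^2$ [15].

If $\kappa_s<1$, let $W_s^\circ(\cdot|x)$ be $W_s(\cdot|x)$ conditioned on a common output, and put
$$\tau_s=\kappa_s+(1-\kappa_s)\eta(W_s^\circ).$$
If $\kappa_s=1$, put $\tau_s=1$. We first prove
$$C^e\le\Big(\sup_{u>0}u\Pr\{\tau_S\ge u\}+\mathbb E\kappa_S\Big)\log|\mathcal X|. \tag{18}$$

Let $\Theta_j$ be independent uniform variables on $(0,1)$. For $u\ge0$, let $O_u$ reveal $X_j$ when $\Theta_j\le u$ and erase it otherwise. Put $\Phi_n(u)=I(X^n;O_u)/n$. For $u<1$, its derivative is the average over $j$ of the entropy of $X_j$ given the other coordinates of $O_u$. So $\Phi_n$ is concave and nondecreasing, has slope at most $\log|\mathcal X|$, and is constant for $u\ge1$. The measure $\mu_n=-d\Phi_n'$ on $(0,\infty)$ has mass at most $\log|\mathcal X|$.

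Pass to a subsequence along which (3) holds in almost every state. Fix such a state and omit its subscript. Let $W'$ reveal the input, with a flag, with probability $\kappa$, and otherwise use $W^\circ$. Since $W\ge(1-\kappa)W^\circ$ entrywise, $W$ is degraded from $W'$.

Apply Lemma 2 to $W'$, whose sequence of compatible sets we identify with $O_\kappa$. The first fact above, applied given $O_\kappa$, shows that $H(V|O_u,O_\kappa)=o(n)$ for $u\ge\tau$. Put
$$J=I(X^n;V,O_\kappa),\qquad\psi(u)=I(X^n;O_u|V,O_\kappa).$$
Then $\mathbb EG(A)\le J+o(n)$, and
$$n\Phi_n(u)=J+\psi(u)+o(n)\qquad(u\ge\tau).$$
The function $\psi$ is concave on $[\kappa,\infty)$ for the same reason as $\Phi_n$, and $\psi(\kappa)=0$.

Fix $\gamma>0$. Let $v=\tau+\gamma$ and $\sigma=(\Phi_n(v)-\Phi_n(\tau))/\gamma$. Concavity gives $\psi(\tau)\ge(\tau-\kappa)n\sigma-o(n)$. Since $\Phi'_n(v+)\le\sigma\le\log|\mathcal X|$,
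$$\frac Jn\le\Phi_n(v)-v\sigma+\kappa\sigma+o(1)\le\int_{(0,\tau+\gamma]}u\,\mu_n(du)+\kappa\log|\mathcal X|+o(1).$$

The same bound holds for $\mathbb EG(A)/n$. Its error term may be taken in $[0,R_t]$, so dominated convergence lets us average over $S$. The measure $\mu_n$ does not depend on the state, and
$$\int u\Pr\{\tau_S+\gamma\ge u\}\,\mu_n(du)\le\Big(\gamma+\sup_uu\Pr\{\tau_S\ge u\}\Big)\log|\mathcal X|.$$
Letting $\gamma\to0$ proves (18).

**Comparison with outage capacity.** Let $I_s$ be the mutual information of $W_s$ under uniform input. Random coding gives
$$C^o\ge\sup_r r\Pr\{I_S\ge r\}.$$

Discarding the outputs that are not common reduces $\sum_y\sqrt{W_s(y|x)W_s(y|x')}$ by at most $\kappa_s$, and normalizing can only increase it. Thus $d(W_s^\circ)\le d(W_s)+2\kappa_s$.

Relative entropy dominates squared Hellinger distance. Applying this between each of two rows of $W_s$ and the average row, and using the triangle inequality, gives $d(W_s)\le2|\mathcal X|I_s$. Therefore $\tau_s\le2|\mathcal X|I_s+3\kappa_s$, and
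$$u\Pr\{\tau_S\ge u\}\le u\Pr\{4|\mathcal X|I_S\ge u\}+u\Pr\{6\kappa_S\ge u\}\le4|\mathcal X|C^o+6\,\mathbb E\kappa_S.$$
With (18), this proves (8).

For a binary-input symmetric component, $W_s^\circ$ is a mixture of BSCs whose crossover probability is known to the receiver. Since $(1-2\beta)^2\le(2\ln2)(1-h(\beta))$, we have $\tau_s\le(2\ln2)I_s$. Now (18) gives (9). ∎
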